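\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^3}
\newcommand{\PP}{\mathbb P}
\newcommand{\n}{\mathbf n}
\newcommand{\mm}{\mathfrak m}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\Rem}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Mean fields meet Gordian links\\ \large The M\"obius energy has trivial links as local minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For infinitely many $n$ we construct a trivial link with $n$ components that locally minimizes the M\"obius energy. Its energy is of order $n^2$, although the infimum in its class is $4n$. It cannot be pulled apart without first raising the energy by an amount of order $n$. Hence no energy-decreasing procedure untangles all unlinks. The proof combines a mean-field stability analysis with a deletion argument that controls single components.
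\end{abstract}

\tableofcontents

\section{Introduction}

A knot energy should single out good representatives of a knot or link class, and descent should lead to them. The standard candidate is O'Hara's \emph{M\"obius energy} \cite{OH},
\[
E^{(2)}(\gamma)=\iint\Big(\frac1{|\gamma(s)-\gamma(t)|^2}-\frac1{d_\gamma(s,t)^2}\Big)|\gamma'(s)|\,|\gamma'(t)|\,ds\,dt ,
\]
where $d_\gamma$ is the distance along the curve. For a link $L=(\gamma_1,\dots,\gamma_n)$ one puts
\[
E(L)=\sum_iE^{(2)}(\gamma_i)+\sum_{i\ne l}\int_{\gamma_i}\int_{\gamma_l}\frac{|dx|\,|dy|}{|x-y|^2}.
\]
Any other positive factor in front of the second sum would do for what follows.

Much is known about the representatives. Freedman, He, and Wang \cite{FHW} proved M\"obius invariance and found minimizers in prime knot classes. These are smooth by He's work \cite{He}. Blatt, Reiter, and Schikorra \cite{BRS} showed that every stationary knot of finite energy is smooth, and Blatt and Vorderobermeier \cite{BV} showed that it is analytic. Symmetric stationary knots were constructed in \cite{KK,BGRM}. Agol, Marques, and Neves \cite{AMN} identified the non-split link of least cross energy.

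Much less is known about descent. The question goes back to \cite{FHW}: can a topologically trivial configuration be so tangled that the energy gets stuck? In the experiments of Kusner and Sullivan \cite{KS}, complicated unknots do untangle, and Blatt \cite{Bl} proved that the gradient flow takes planar curves to circles. For ropes whose components have prescribed length and thickness, stuck or \emph{Gordian} links exist, by Coward and Hass \cite{CH} and Ayala and Hass \cite{AH}. Those proofs rest on the constraints. The M\"obius energy imposes none, and any part of a link may shrink to arbitrarily small scale. We know of no published example of a local minimizer of $E$ that is not minimal in its class.

This article shows that descent does get stuck, on trivial links.

\begin{theorem}[Gordian unlinks]\label{thm:main}
There is $c>0$ such that for infinitely many $n$ there is a trivial link $L_n\subset\R^3$ with $n$ components and the following properties.
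\begin{enumerate}
\item[(i)] $E(L)\ge E(L_n)$ for every trivial link $L$ sufficiently close to $L_n$ in the uniform norm. In particular, $L_n$ is a local minimizer of $E$ in $H^{3/2}\cap H^{1,\infty}$.
\item[(ii)] $cn^2\le E(L_n)\le n^2/c$.
\item[(iii)] Consider a path of trivial links, continuous in the uniform norm, from $L_n$ to a link that is split by a round sphere or a plane. Then the energy exceeds $E(L_n)+cn$ somewhere on the path.
\end{enumerate}
There are also smooth trivial links that satisfy (ii), and (iii) for paths of smooth links.
\end{theorem}

The infimum of $E$ over trivial links is $4n$, approached by distant round circles. So its sublevel sets are disconnected in this class, and no gradient flow of $E$, in any metric, untangles all unlinks.

The mechanism is as follows. We work in $\Sp\subset\R^4$, as M\"obius invariance permits, and write
\[
K\nu(x)=\int\frac{d\nu(y)}{|x-y|^2},\qquad \|\nu\|^2=\int K\nu\,d\nu .
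\]
If the length measure of a link is about $N\mu$ with $N$ large, then its energy is about $N^2\|\mu\|^2$. Each strand then tries to reduce its length $\ell_V(\gamma)=\int_\gamma V$ in the conformal metric given by $V=K\mu$. We design $V$ with a narrow groove that holds a contractible geodesic loop. Each component bounds a long thin band with a disc at either end. The rims of the discs rest in the groove and keep the band from retracting, and the bands are woven into a stable fabric. Bands and discs are mutually disjoint, so the link is trivial.

The idea of studying many strands through an averaged field that inherits their topological constraints comes from magnetic relaxation \cite{Mo,FH}. Passing from a limit functional to local minimizers is due to Kohn and Sternberg \cite{KoS}. Their argument does not suffice here. The energy of the fabric is known only up to $o(N^2)$, whereas one strand can escape at a price of order $N$. We therefore let the minimization decide which components to keep, and pay for each a little more than its expected cost. A component that starts to escape is then better deleted, and a sublink of a trivial link is trivial.

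Section~\ref{sec:ens} constructs the limit object. It is a compact family of closed curves $(c_\omega)_{\omega\in\Omega}$, called \emph{rings}, with a finite measure $\PP$ whose averaged length measure is $\mu$. Some pairs of corners of a ring are marked as \emph{ties}. An \emph{$\eta$-follower} is a pair $(\omega,\gamma)$ with $\gamma$ a closed rectifiable curve and $|\gamma-c_\omega|\le\eta$. Roughly, it is \emph{hooked} if it has not come apart at the ties, and two followers are \emph{coherent} if they have not passed through each other. A measure on followers is \emph{centered} if the M\"obius group has been factored out. Precise definitions are in Section~\ref{sec:defs}. Theorem~\ref{thm:main} follows from two independent statements about this ensemble.

\begin{theorem}[Realization]\label{thm:real}
Along a sequence $N\to\infty$ there are labels $\omega_1,\dots,\omega_{n_N}$ and smooth trivial links $L^0_N=(\gamma^0_i)$ in which every tie has non-zero hooking number, such that
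\[
\frac1N\sum_i\delta_{\omega_i}\rightharpoonup\PP,\qquad \max_i\|\gamma_i^0-c_{\omega_i}\|_\infty\to0,\qquad \limsup N^{-2}E(L^0_N)\le\|\mu\|^2 .
\]
\end{theorem}

\begin{theorem}[Rigidity]\label{thm:rig}
The ensemble can be chosen so that the following holds for all small $\eta$.
\begin{enumerate}
\item[(i)] For each $\beta>0$ there is $r_0>0$ with this property. Let $\Pi$ be a centered measure supported on hooked, mutually coherent $\eta$-followers, with averaged length measure $\mu_\Pi$. Suppose that its marginal on $\Omega$ is at most $\PP$, that the missing mass $r=|\PP|-|\Pi|$ is at most $r_0$, and that
\[
\D(\Pi):=\tfrac12\|\mu_\Pi-\mu\|^2+\int\big(\ell_V(\gamma)-\ell_V(c_\omega)\big)\,d\Pi+\beta r\le0 .
\]
Then $r=0$, and $\Pi$-almost every $\gamma$ is a monotone reparametrization of $c_\omega$.
\item[(ii)] If a hooked $\eta$-follower is coherent with $(\omega',c_{\omega'})$ for all $\omega'\in\supp\PP$, then $\ell_V(\gamma)\ge\ell_V(c_\omega)$. Equality holds only for monotone reparametrizations of $c_\omega$.
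\end{enumerate}
\end{theorem}

These are proved in Sections~\ref{sec:real} and~\ref{sec:rig}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}. The number of components we need is very large. We do not settle whether an \emph{unknot} other than the round circle can be a local minimizer, because deleting a component has no counterpart for a single curve.

\section{The ensemble}\label{sec:ens}

\subsection{Definitions and main properties}\label{sec:defs}

Write $x=(x_1,x_2)=(\sin\theta\,e^{i\alpha},\cos\theta\,e^{i\phi})\in\Sp$ and $u=\sin\theta$. The hemispheres $\{\phi=\mathrm{const}\}$ are called \emph{pages}. All families of curves are averaged over $\Gamma=O(2)\times O(2)$. Volume on $\Sp$ and Liouville measure on its unit tangent bundle have mass one. Then $K$ acts on spherical harmonics of degree $l$ by $1/(l+1)$, so $K^{-1}=(1-\Delta)^{1/2}$ and $K1=1$.

Lemma~\ref{lem:iso} provides an absolute constant $\theta_*\le\frac1{10}$. The other parameters are chosen in the order
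\[
j,\quad 1/m,\quad\delta,\quad1/\Lambda,\quad1/k,\quad\sigma,\quad\eta_1,\quad\eta,
\]
each small in terms of the preceding ones. Constants $C$ are absolute, and constants $C'$ may depend on the ensemble. We write $\kappa$ for the curvature vector in $\Sp$ and $\bar\kappa$ for the maximum of $|\kappa|$ within arc length $\sigma$.

Rings are parametrized over $\R/\mathbb Z$ with constant speed. We identify a follower with its graph, in which the parameter is allowed to pause, and use uniform convergence of graphs up to reparametrization. Followers of bounded length then form a compact space, and each arc of $c_\omega$ has a corresponding arc of $\gamma$.

A \emph{tie} consists of two corners of one ring at the same point and a unit vector $\n$ tangent to the page. Both legs of the first corner make an obtuse angle with $\n$, and both legs of the second an acute angle. The \emph{arcs of the tie} have length $2\sigma$ and are centered at the corners. A follower is \emph{hooked} if for every tie the two corresponding arcs contain points $p,p'$ with
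\begin{equation}\label{eq:above}
p-p'\in[0,\infty)\,\n
\end{equation}
in the chart $(x_1,\phi)$. If these two arcs are disjoint, the \emph{hooking number} is the intersection number of $(s,s')\mapsto\gamma(s)-\gamma(s')$ with the ray $(0,\infty)\n$. For $\eta_1$-followers the boundary of the parameter square is mapped off the closed ray. So this number is invariant under homotopies of $\eta_1$-followers that keep the arcs disjoint. If it is non-zero, then \eqref{eq:above} holds.

Next let $x\in\{u>3j\}$ and let $\n$ be a unit vector at $x$. Take arcs of length $2\sigma$ of two different rings, with midpoints at distance less than $\sigma^2$ from $x$ and tangents $\tau,\tau'$ there such that $|\det(\tau,\tau',\n)|>\frac1{10}$. Use normal coordinates at $x$. The first arc \emph{passes above} the second if they contain points with $p-p'\in(0,\infty)\n$. Two followers are \emph{coherent} if, whenever this happens, their corresponding arcs contain points with \eqref{eq:above}. Followers with the same label count as coherent.

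\begin{proposition}[The ensemble]\label{prop:ens}
For small $j$ and large $k$ there is an ensemble with the following properties. The space $\Omega$ is a finite disjoint union of compact sets, on which all data depend continuously on $\omega$.
\begin{enumerate}
\item[(E1)] $\mu$ has a smooth density, and $V=K\mu$ equals $1$ on $\{u\ge\frac34j\}$.
\item[(E2)] Each ring has the form $a\,b\,a^{-1}b^{-1}$. The loop $b$ bounds a disc $D_\omega\subset\{u<\frac34j\}$ in a page. Inside $\{u<j\}$ the path $a$ consists of two end pieces in that page, which meet $D_\omega$ only in the base point, and possibly of further arcs, all lying in a single page.
\item[(E3)] Each ring is cut into \emph{blocks}, \emph{main arcs}, and \emph{auxiliary arcs}. Main arcs are $k$-fold great circles. Their unit tangents $\tau$ are distributed as $\chi(|\langle\tau,\partial_\alpha\rangle|)$ times Liouville measure. Here $0\le\chi\le C$, $\chi=0$ on $[0,j]$, $\chi\ge\frac12$ on $[2j,1]$, and $\chi\to1$ in measure as $j\to0$.
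\item[(E4)] Auxiliary arcs lie in $\{u\ge\sqrt j/8\}$. The average of $\kappa\,ds$ over them is zero, and the average of $(1+\bar\kappa^2)\,ds$ has density at most $Cj$.
\item[(E5)] Blocks are unions of arcs in $\{\theta\le\theta_*/2\}$ and contain all corners and ties. At its ends a block continues geodesically into auxiliary arcs. Cut a hooked $\eta$-follower where it first crosses the normal discs at these ends, and let $\xi_1,\xi_2,\dots$ be its offsets there. Then for each block
\begin{equation}\label{eq:block}
\ell_V(\text{block of }\gamma)\ge\ell_V(\text{block of }c_\omega)-C\sum|\xi_i|^2 .
\end{equation}
If the offsets vanish, equality holds only for monotone reparametrizations.
\end{enumerate}
\end{proposition}

Let $X_1,\dots,X_{10}$ be a basis of the conformal Killing fields, and let $\perp$ denote the component normal to a curve. A measure $\Pi$ is \emph{centered} if
\begin{equation}\label{eq:gauge}
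\int\int_{\text{main arcs}}\big\langle\gamma(s),X_i^\perp(c_\omega(s))\big\rangle_{\R^4}\,ds\,d\Pi=0,\qquad i=1,\dots,10 .
\end{equation}

\subsection{A metric with a groove}

Let $V=V(u)$ and $\rho=uV$. The metric $V^2g_{\Sp}$ is the sum of a rotationally symmetric metric on the page and $(V\cos\theta)^2d\phi^2$, so pages are totally geodesic. With $'=d/du$ and $p=\rho'/V-1$, the Gauss curvature of a page is
\begin{equation}\label{eq:gauss}
\mathcal K=\frac{\rho'}{V^3}-\frac{\cos^2\theta}{V\rho}\,p' .
\end{equation}

\begin{lemma}[Groove]\label{lem:groove}
Let $u_1=j/2$. For large $\Lambda$ there is a smooth $V$ such that:
\begin{enumerate}
\item[(i)] $V=1$ for $|u-u_1|\ge2\delta$, $|\rho'|\le2$, and $\rho\to u$ in $H^1$ as $\Lambda\to\infty$;
\item[(ii)] $\rho'$ has a largest zero $u_0$, and $\mathcal K\le1$ for $u\ge u_0$;
\item[(iii)] $\mu:=K^{-1}V$ tends to $1$ in $W^{1,1}(du)$, and in $C^\infty$ on $\{|u-u_1|\ge3\delta\}$.
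\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(-1,1)$ be even and non-increasing on $[0,1)$, with $\varphi(0)=1$. Put
\[
W(y)=\frac1\Lambda\int_{\delta e^{-\Lambda}}^\delta\varphi(y/t)\,\frac{dt}t .
\]
Then $0\le W\le W(0)=1$ and $W\to0$ in $L^2$. Define $\rho(0)=0$ and $\rho'=1-2W(u-u_1)+\varphi_0$. Here $\varphi_0$ is the multiple of a fixed bump in $(u_1-2\delta,u_1-\delta)$ that has the same integral as $2W$. This gives (i).

Since $\rho'(u_1)=-1$, we have $u_0>u_1$. For $u\ge u_0$ we have $0\le\rho'\le1$, $\rho''\ge0$, $V\ge1$, and $V'\le0$. Hence $p'\ge0$ there, and \eqref{eq:gauss} gives (ii).

For (iii) let $B(y)=\int_0^y|D|\varphi$, where $|D|=(-d^2/dy^2)^{1/2}$. As $|D|\varphi$ is even, has integral zero, and is $O(y^{-2})$, we have $|B(y)|\le C\min(y,1/y)$ for $y>0$. Now
\[
|D|W(y)=\frac{B(|y|e^\Lambda/\delta)-B(|y|/\delta)}{\Lambda|y|},
\]
so $\||D|W\|_{L^1}\le C/\Lambda$. The operator $(1-\Delta)^{1/2}$ is pseudodifferential \cite{Se}. On invariant functions, near $u_1$, it acts as $\cos\theta\,|D|$ plus an operator of order zero. Since $V-1=(\rho-u)/u$, it follows that near $u_1$ the derivative $\mu'$ is a fixed smooth multiple of $|D|W(\cdot-u_1)$ plus a term that tends to zero in $L^2$. The remaining claim is pseudolocality.
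\end{proof}

Along a geodesic in a page, $J=\rho\sin\psi$ is constant, where $\psi=\psi(u,J)$ is the angle with the radial direction. We use three kinds of curves in pages, each running out to $\theta=3\theta_*$.

A \emph{chord} is a geodesic with $J\le2j$ and $|J-u_1|\ge3\delta$ that comes from outside and returns. If it crosses the groove, it does so transversally.

A \emph{lasso} is a geodesic from outside, with $J>\rho(u_0)$, that sweeps an angle $\alpha$ between $2\pi$ and $4\pi$ while in $\{u<\frac34j\}$. The swept angle tends to $\infty$ as $J\downarrow\rho(u_0)$ and to $0$ as $J\uparrow\frac34j$, so there is an interval of such $J$. We choose $J$ with a smooth, compactly supported density in this interval. The part of a lasso that is symmetric about its innermost point and sweeps the angle $2\pi$ is a simple loop $b$. The rest of the lasso lies outside the disc bounded by $b$.

A \emph{star} has a vertex at a level $u=t\in[j/4,2j]$. It consists of $m_1=m$ copies of an inner corner and $m_2=m\pm1$ copies of an outer corner. The two legs of the inner corner are geodesics that leave the vertex inwards at angles $\pm\psi_1$, with $J_1\in[j/16,j/8]$. The legs of the outer corner leave outwards at angles $\pm\psi_2$, where
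\begin{equation}\label{eq:balance}
m_1\cos\psi_1=m_2\cos\psi_2 .
\end{equation}
For large $m$ we have $|\psi_1-\psi_2|\le C/m$, and the outer legs have $J_2<j/6$. Every inner corner is tied to every outer one, with $\n=\partial_\theta$.

\subsection{Filling the tube}

For a family of curves in pages with averaged length density $\varrho$, put $A=u\cos\theta\,\varrho$. Chords with weight $f(J)\,dJ$ give
\[
A(u)=\int\frac{f(J)\,dJ}{\cos\psi(u,J)},
\]
the integral being over the chords that reach the level $u$. For great circles, $\langle\tau,\partial_\alpha\rangle/u$ is uniformly distributed in $[-1,1]$. So the weight $\chi$ in (E3) gives the density $u^{-1}\int_0^u\chi$.

First consider the round metric, allowing all $J\le2j$. Abel's equation $A=u\cos\theta$ has a smooth solution $f_0=2/\pi+O(J^2)$. Cut $f_0$ off sharply at $J_0$. Then $A=u\cos\theta$ for $u\le J_0$, and afterwards $A$ decreases and is at most $Cj$. Average over $J_0\in(j,2j)$ with a fixed rescaled smooth density. This gives $f_*$ and $A_*$, and we put $\chi_*=1-(A_*/\cos\theta)'$. On $\{\theta\le\theta_*\}$, these chords together with great circles of weight $\chi_*$ have density one. Moreover
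\begin{equation}\label{eq:chi}
\chi_*=0\ \text{ on }[0,j],\qquad0\le\chi_*\le C,\qquad\chi_*\ge1-Cj\ \text{ for }u\ge2j,\qquad\chi_*=1+O(j+j^3/u^3).
\end{equation}

\begin{lemma}[Exact density]\label{lem:fill}
Let $\delta$ be small and $\Lambda$ large, and let lassos of sufficiently small total weight be given. Then there are chords and stars, whose legs have total weight at most $Cj$, such that all three families together satisfy
\[
A=A_*+u\cos\theta\,(\mu-1)\quad\text{on }[0,2j],\qquad\|A-A_*\|_{C^1([2j,\,\sin\theta_*])}\le j .
\]
\end{lemma}

\begin{proof}
Remove from $f_*$ a smooth bump of width $O(\delta)$ so that it vanishes on $\{|J-u_1|\le3\delta\}$. The Abel transform of that bump has derivative $O(\min\{\delta^{-1/2},\delta|u-u_1|^{-3/2}\})$, with constants depending on $j$. Hence it is small in $W^{1,1}$.

Next add a smooth function supported in $[0,j/3]$ whose Abel transform is $u\cos\theta\,(\mu-1)$ on $[0,j/4]$. It tends to zero as $\Lambda\to\infty$, by Lemma~\ref{lem:groove}(iii). Within the groove, the contribution of the chords that cross it is a smooth function of $\rho(u)$, and $\rho\to u$ in $H^1$. The contribution of the lassos is smooth and small. So the remaining error $R$ in the first claimed identity is of class $C^1$, vanishes on $[0,j/4]$, and has $\|R'\|_{L^1}$ as small as we wish.

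We remove $R$ with stars. Each inner leg of a star is a chord with one outer portion missing. So a star contributes as much as $2m_1$ chords with constant $J_1$, plus
\[
\mathbf 1_{u>t}\Big(\frac{m_2}{\cos\psi(u,J_2)}-\frac{m_1}{\cos\psi(u,J_1)}\Big).
\]
Choose $J_1$ with a fixed smooth density, and subtract the $2m_1$ chords from the chord weight. Let $Y_\pm(u,t)$ be the average of the bracket for $m_2=m\pm1$. By \eqref{eq:balance} the bracket equals $(m_2^2-m_1^2)/(m_1\cos\psi_1)$ at $u=t$. Hence $\pm Y_\pm(t,t)\ge1$. Also $Y_\pm$ and $\partial_uY_\pm$ are bounded independently of $\delta$ and $\Lambda$.

Give the two kinds of stars the weights $q^+$ and $q^-$, the positive and negative parts of a function $q$. We have to solve
\[
q^+(u)Y_+(u,u)+q^-(u)Y_-(u,u)=R'(u)-\sum_\pm\int_{j/4}^uq^\pm(t)\,\partial_uY_\pm(u,t)\,dt
\]
on $[j/4,2j]$. The left side is a bi-Lipschitz function of $q(u)$. Picard iteration gives a solution, and Gronwall's lemma gives $\|q\|_{L^1}\le C(j,m)\|R'\|_{L^1}$. Thus the chord weight stays non-negative. All the changes made are small in $C^1$ for $u\ge2j$.
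\end{proof}

\subsection{Conclusion of the proof of Proposition~\ref{prop:ens}}

It remains to close up the curves, to balance their curvature, and to give each of them a lasso.

Let $Z_1=2\partial_\alpha+\partial_\phi$ and $Z_2=\partial_\alpha+2\partial_\phi$. Their closed trajectories, and the mirror images of these, are called \emph{orbits}. They have $\kappa=\mp3|Z_i|^{-2}\sin\theta\cos\theta\,\partial_\theta$, with opposite signs for the two kinds.

\emph{Carriers.} Consider three manifolds of unit vectors: all unit vectors based in $\{u>\sqrt j/2\}$, and the unit tangents of orbits of either kind based in $\{u>\sqrt j/8\}$. Give them their natural measures, multiplied by smooth non-decreasing cutoffs in $u$. The first cutoff equals one for $u\ge\frac23\sqrt j$, and the other two for $u\ge\sqrt j/4$. Call the sum of these measures $\nu$.

To each such vector $v$ we assign a random smooth closed curve, its \emph{carrier}. It contains one lasso, and an arc around $v$ of the great circle or orbit tangent to $v$. Apart from the lasso it stays in $\{u\ge\sqrt j/8\}$.

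For $v$ in a small coordinate patch there is a smooth family of such curves. Add finitely many parameters so that evaluation, as a map of all parameters, the curve parameter, and $\Gamma$, is a submersion. Near $v$ this is achieved by varying $v$. On the lasso it holds because $J$ varies and the legs cross the tori $\{u=\mathrm{const}\}$ transversally. Elsewhere we perturb the curve. Give the parameters smooth densities and patch by a partition of unity. Then the averages of $ds$ and $\kappa\,ds$ have smooth densities.

In $\{u<\sqrt j/4\}$ we let only the carriers of orbit tangents bend. There we take them to be coordinate translates of fixed curves on which $\theta$ is minimal at $v$. As the cutoff is non-decreasing, the density of $\kappa\,ds$ is bounded by a multiple of the cutoff.

We use carriers with the measure $(B_0/k)\nu$, where $B_0$ is fixed below, before $k$. For large $k$, Lemma~\ref{lem:fill} applies to their lassos.

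\emph{Closing chords and stars.} Join the outer ends of the legs by smooth arcs in $\{3\theta_*\le\theta\le\pi/3\}$, so that each chord and each star becomes one closed curve. Each joining arc is to contain a piece of an orbit at $\theta=\pi/4$. The end vectors range over a compact set independent of $j$, so the arcs can be chosen with uniformly bounded geometry.

Apply a small random shift $\theta\mapsto\theta+t\varphi_1(\theta)$. Here $t$ has a smooth density, $\varphi_1=0$ for $\theta\le\theta_*$, and $\varphi_1=1$ on $[2\theta_*,\pi/3]$. In $\{\theta\ge\theta_*/2\}$ the averages of $ds$ and $\kappa\,ds$ then have densities of $C^1$-norm at most $Cj$. Below $3\theta_*$ this holds by transversality to the tori, and above $2\theta_*$ because the shift acts as a convolution.

\emph{Balancing.} By $\Gamma$-invariance, the average of $\kappa\,ds$ over carriers and closed-up curves in $\{u\ge j\}$, away from the vertices of stars, is a radial field $F\partial_\theta$. Near $u=1$ it is smooth, so $F/\cos\theta$ is a smooth function of $u$ there. We cancel it by orbits, of the first kind where $F>0$ and of the second where $F<0$. For large $k$ their density has Lipschitz norm at most $Cj$ in $u$ and is at most $C$ times the cutoff in $\nu$.

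\emph{Main circles.} Let $\varrho$ be the density of all curves chosen so far. Put $\chi=\chi_*$ on $[0,2j]$ and $\chi=(u\mu-u\varrho)'$ on $[2j,1]$. By Lemma~\ref{lem:fill}, the total density is then exactly $\mu$. By \eqref{eq:chi} and the bounds above, $\chi$ has the properties in (E3). On a great circle
\begin{equation}\label{eq:ellipse}
u^2=u_{\min}^2\cos^2s+u_{\max}^2\sin^2s,\qquad u_{\min}u_{\max}=|\langle\tau,\partial_\alpha\rangle| .
\end{equation}
So the circles we use lie in $\{u\ge j\}$, where they are geodesics for $V$, and they have $u_{\max}\ge\sqrt j$.

\emph{Rings.} On each great circle, orbit, closed chord, and closed star choose a random tangent vector $v$. On a great circle choose it where $u\ge\frac23\sqrt j$, and on a chord or star choose it on a piece of an orbit. The resulting distribution of $v$ is at most $B_0\nu$, for some $B_0$ that does not depend on $k$. So we can insert $k$ turns of the curve at $v$ into a carrier of $v$, with $1/k$ times the weight of the curve. Carriers that are left over receive nothing. This preserves all averages.

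Each resulting closed curve has the form $ab$, where $b$ is the loop of its lasso. Replace it by the ring $a\,b\,a^{-1}b^{-1}$ and halve the weights. This creates two corners at the base point of $b$. If $b$ starts in the direction $\tau_0$ and ends in the direction $\tau_1$, their legs point along $-\tau_0,-\tau_1$ and along $\tau_0,\tau_1$. We tie them, with $\n$ in the direction of $\tau_0+\tau_1$.

The blocks are the parts in $\{\theta\le\theta_*/2\}$ of each passage through a chord, of each passage through a star, and of the doubled lasso. The inserted great circles are the main arcs, and everything else is auxiliary. For large $k$ the carriers are negligible in (E4). Only \eqref{eq:block} is left to prove.

\subsection{Proof of the block inequality}

Projection to the page shortens a curve, strictly so unless $\phi$ is constant. It preserves \eqref{eq:above}, and it moves the end points off the normal geodesics only by $O(|\xi_i|^2)$. So we may work in the page.

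Blocks consist of geodesic legs of length $l<\pi/4$, with index form $I(\zeta)=\int(\dot\zeta^2-\mathcal K\zeta^2)$. Parametrize each leg so that $l$ is an end of the block. For such lengths
\begin{equation}\label{eq:index}
\int_0^l(\dot\zeta^2-\zeta^2)\ge c\Big(\zeta(0)^2+\int_0^l\dot\zeta^2\Big)-C\zeta(l)^2
\end{equation}
with absolute constants. The four legs of the doubled lasso lie in $\{u>u_0\}$, where $\mathcal K\le1$, so $I$ satisfies the same bound.

The legs of chords and stars are transversal to the groove. By \eqref{eq:gauss}, the term of $I$ that contains $p'$ is
\[
\int\frac{\cos\theta}{\rho\cos\psi}\,p'\,\zeta^2\,|du| .
\]
Integrate by parts. The coefficient is uniformly Lipschitz, $p$ is bounded, and $p\to0$ in $L^2$. So as $\Lambda\to\infty$, $I$ differs from the left side of \eqref{eq:index} by $o(\|\zeta\|_{H^1}^2)$, apart from a term at the vertex of a star. That term is $\pm p\cos\theta\,\zeta(0)^2/(\rho\cos\psi)$, with opposite signs for inner and outer legs. In particular no leg has conjugate points. Hence the distance along each leg is a smooth function of end points near the given ones, and it bounds the length of every nearby curve from below. This proves the claim for chords.

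Now take a tie of a star, and fix the end points of the follower. Let $d_1(y)$ and $d_2(y)$ be the sums of the distances from $y$ along the two legs of the first and of the second corner. The points in \eqref{eq:above} are within $C'\eta$ of the vertex, and $d_1$ increases in the direction $\n$. So the lengths of the two arcs of the block satisfy
\[
m_1\ell_1+m_2\ell_2\ge m_1d_1(p)+m_2d_2(p')\ge(m_1d_1+m_2d_2)(p').
\]
By \eqref{eq:balance}, the right side is stationary at the ring as a function of $p'$ and the offsets. Let $y$ be the displacement of the vertex. Since $|m_1-m_2|=1$ and $|\psi_1-\psi_2|\le C/m$, the vertex terms, summed with multiplicity, cancel up to $C|y|^2/j$. Each corner has two uniformly independent legs. So by \eqref{eq:index} the Hessian is at least
\[
(cm-C/j)|y|^2-Cm\sum|\xi_i|^2 .
\]
Choose $m$ so that the first coefficient is positive. Taylor's formula, followed by averaging over the $m_1m_2$ ties, gives \eqref{eq:block} and its equality case.

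For the lasso the same argument applies with $m_1=m_2=1$. There are no vertex terms, the four legs are balanced, and $\tau_0,\tau_1$ are independent. \qed

\section{Realization: Proof of Theorem~\ref{thm:real}}\label{sec:real}

Fix a small $\eps>0$. We obtain the assertions up to errors that vanish with $\eps$, and then take a diagonal sequence.

\emph{Models.} Split $\Omega$ into finitely many pieces on which the rings vary by less than $\eps^4$, in position and in length. For each piece choose one ring $a\,b\,a^{-1}b^{-1}$. Replace it by an embedded complex made of two copies of $D_\omega$, with disjoint rims, and an arc $\tilde a$ that joins them. By (E2) this can be done with errors $O(\eps^4)$ in position and length, as follows. In $\{u<0.9j\}$ the complex is given by diagrams in at most two distinct pages. The crossings, and the two discs, are separated by displacements in $\phi$ of a size $h>0$ that we may take arbitrarily small.

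The two arcs of a tie pass through a common point. A crossing change of $\tilde a$ between them changes their hooking number by $\pm1$ and costs arbitrarily little length. For the tie at the base of $b$, use a crossing change between the two ends of $\tilde a$, outside the discs. So we may assume that all hooking numbers are non-zero.

Choose finitely many vector fields that span every tangent space. On $\{u\le j\}$ they are to be constant in the chart $(x_1,\phi)$. Apply to the model the time-one flow of a combination of these fields, with coefficients uniform in a ball of radius $\eps$. The flow maps pages to pages in the region of the diagrams.

Let $\mu_\eps$ be the averaged length measure of the randomized models, with $h=0$ and with $\tilde a$ counted twice. Before randomization, balls of radius $C'\eps$ carry mass at most $C'\eps^3$. So $\mu_\eps$ has a density bounded independently of $\eps$. It converges weakly to $\mu$, and hence $\|\mu_\eps\|\to\|\mu\|$.

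\emph{Sampling.} Take $n_N=\lfloor N|\PP|\rfloor$ independent labels with law $\PP/|\PP|$, and independently randomized models. A curve that comes within $t$ of a given set has length at least $t$ within $2t$ of it. So the bounded density shows that a random model comes within $t$ of a given point with probability at most $C't^2$, and within $t$ of a given model with probability at most $C_\eps t$. The positions of its pages also have a bounded density.

Hence, with probability tending to one, the empirical measure is close to $\PP$, and the curves and the pages of different samples are at least $N^{-3}$ apart. Take $h=N^{-4}$. Then the complexes are mutually disjoint, because near the discs every curve stays within $O(h)$ of its own page.

\emph{Thickening.} Let $d(s)$ be the distance from $\tilde a(s)$ to the curves of the other samples. Choose a smooth $w\le d/10$ comparable to $\min(N^{-2/3},d)$, with $|w^{(i)}|\le Cw^{1-i}$ for $i\le2$, and constant where $d\ge CN^{-2/3}$. Thicken $\tilde a$ to a band of half-width $w$, parallel to the page in the region of the diagrams. If necessary, add a half twist outside that region so that the rims are traversed as in $a\,b\,a^{-1}b^{-1}$. Round the corners at scale $w$.

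Each complex becomes an embedded disc, and these discs are disjoint. Their boundaries $\gamma_i^0$ form a trivial link with the hooking numbers of the models.

The two edges of the band have curvature $O(1/w)$ and are $2w$ apart. Each crossing of a diagram costs $O(\log(1/h))$. Therefore
\[
E^{(2)}(\gamma_i^0)\le C_\eps\Big(\int\frac{ds}w+\log N\Big).
\]
Since $d\le t$ has probability at most $C'Nt^2$, the expectation of the right side is $O(N^{2/3})$. So the self-energies sum to $o(N^2)$.

Thickening moves each point by at most a fifth of its distance to the other curves, and it changes the length element by a bounded factor. That factor tends to one, except on a set of expected length $O(N^{-1/3})$. By dominated convergence, the expected sum of the cross terms on the good event is at most $N^2(\|\mu_\eps\|^2+o(1))$. Some sample in the good event therefore has the required properties. \qed

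\section{Rigidity: Proof of Theorem~\ref{thm:rig}}\label{sec:rig}

The maximal arcs of a ring between blocks are called \emph{free}. They are smooth, and $V=1$ near them. On each free arc, Lemma~\ref{lem:graph} describes a follower by a normal displacement $\xi$, an excess $e$, and error functions $G$ and $H$.

A \emph{marked point} is a follower together with a point $x$ of a free arc of its ring. The tangent there is $\tau$. Let $\mm=ds\,d\Pi=\mm_{\rm main}+\mm_{\rm aux}$ be the measure on marked points, and put
\[
\E=\int e\,d\Pi,\qquad\N=\int|\xi|^2\,d\mm,\qquad Q=\E+\N ,
\]
where $e$ is summed over the free arcs. By Lemma~\ref{lem:graph}(a) and \eqref{eq:block}, $\ell_V(\gamma)-\ell_V(c_\omega)\ge e/2-C'\eta$. So $\D(\Pi)\le0$ implies $Q\le C'\eta$.

We write $\Rem$ for any quantity bounded in modulus by $\eps Q+C'r^{4/3}$. Here $\eps\to0$ as $j\to0$, provided $k$ is large and $\eta,r_0$ are small in terms of $j$.

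The image of $\mm_{\rm main}$ in the unit tangent bundle is $\chi_\Pi$ times Liouville measure. The function $\chi_\Pi$ depends only on the great circle, $0\le\chi_\Pi\le\chi$, and $\int(\chi-\chi_\Pi)\le C'r$.

\subsection{The followers move together}

Call a marked point \emph{inner} if it is at least $2\sqrt\eta$ from the ends of its free arc. The other marked points have $\kappa=0$. By Lemma~\ref{lem:graph}(d) they contribute at most $C'\sqrt\eta\,Q$ to $\N$.

\begin{lemma}[Crossings persist]\label{lem:cross}
For almost every marked point on a main arc, whose data we mark by primes, the following holds. Take any inner marked point of an element of $\supp\Pi$ with $x=x'$, $u(x)\ge4j$, and $|\tau\times\tau'|\ge\frac14$. Then
\begin{equation}\label{eq:cross}
|\langle\xi-\xi',\tau\times\tau'\rangle|\le C\Big[(1+\bar\kappa)(|\xi|+|\xi'|)^2+(|\xi|+|\xi'|)(G+G')+H+H'\Big].
\end{equation}
\end{lemma}

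\begin{lemma}[A common displacement field]\label{lem:field}
There is a vector field $\Xi$ on $\Sp$ with $\|\Xi\|_{L^3}^2\le CQ$ and
\[
\int|\xi-\Xi^\perp|^2\,d\mm=\Rem,\qquad\int|\kappa|\,|\xi-\Xi^\perp|\,d\mm=\Rem .
\]
Moreover
\begin{equation}\label{eq:aux}
\int(1+\bar\kappa^2)|\xi|^2\,d\mm_{\rm aux}\le CjQ+C'r^{3/2}.
\end{equation}
\end{lemma}

The proofs follow the conclusion of the argument.

\subsection{Conclusion of the proof of Theorem~\ref{thm:rig}}

\emph{Length.} By Lemma~\ref{lem:field}, $\int\langle\kappa,\xi\rangle\,d\mm=\int\langle\kappa,\Xi\rangle\,d\mm+\Rem$. By (E4), the last integral is minus the same integral over the missing rings. Their length measure has bounded density and mass at most $C'r$. So this integral is at most $C'\|\Xi\|_{L^3}r^{2/3}=\Rem$ in modulus.

For the offsets in \eqref{eq:block}, use Lemma~\ref{lem:graph}(d) on the adjacent auxiliary interval of length $\sqrt j$, and then \eqref{eq:aux}. Their total contribution is $\Rem$. Lemma~\ref{lem:graph}(a) now gives
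\begin{equation}\label{eq:len}
\int\big(\ell_V(\gamma)-\ell_V(c_\omega)\big)\,d\Pi\ge\E-\tfrac12\N-\Rem .
\end{equation}

\emph{Averaging.} On each main arc, take the smoothed displacement of Lemma~\ref{lem:graph}(c) and average it over the $k$ turns. Subtract a linear function to make the result periodic. The jump to be removed is $1/k$ times the difference of the two end values, so the relative error in $H^1$ is $O(k^{-1/2})$.

Next take the mean over all main arcs on a given oriented great circle, and multiply by $\min(1,\chi_\Pi)$. We obtain a normal field $\zeta$ on the unit tangent bundle. Let $\dot\zeta$ be its derivative along great circles.

By Jensen's inequality, $\|\dot\zeta\|_2^2\le2\E+\Rem$. We have $\|1-\chi_\Pi\|_{L^6}\to0$ and $\|\Xi\|_{L^3}^2\le CQ$. So Lemma~\ref{lem:field} gives
\[
\|\zeta-\Xi^\perp\|_2^2=\Rem,\qquad\N=\|\zeta\|_2^2+\Rem .
\]
By Lemma~\ref{lem:graph}(b), the integrand in \eqref{eq:gauge} is $\langle\xi,X_i\rangle+O(\sqrt\eta\,(|\xi|+G)+H)$. Hence $\langle\zeta,X_i\rangle^2=\Rem$.

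\emph{The Coulomb term.} The test functions $h_i$ of Lemma~\ref{lem:iso} vanish near the blocks. Use Lemma~\ref{lem:graph}(a), the bound \eqref{eq:aux}, and $Q^2\le C'\eta Q$. The missing rings contribute $O(C'r)$. We get
\[
\Big(\int h_i\,d(\mu_\Pi-\mu)-\langle\zeta,\nabla h_i\rangle\Big)^2=\Rem .
\]
By Bessel's inequality,
\[
\|\mu_\Pi-\mu\|^2\ge(1-c_0)\sum_i\langle\zeta,\nabla h_i\rangle^2-\Rem ,
\]
with $c_0$ as in Lemma~\ref{lem:iso}. Add this to twice \eqref{eq:len} and apply that lemma:
\[
2\D(\Pi)\ge c_0Q+2\beta r-\eps Q-C'r^{4/3}.
\]
Fix $j$, $k$, and $\eta$ so that $\eps<c_0/2$, and then take $r_0$ small in terms of $\beta$. Then $\D(\Pi)\le0$ forces $Q=r=0$. So almost every follower retraces the free arcs of its ring, and its offsets vanish. The equality case of \eqref{eq:block} finishes the proof of (i).

For (ii), consider an inner marked point with $u\ge4j$. The estimate in the proof of Lemma~\ref{lem:cross} applies to every main circle through $x$ with $|\langle\tau',\partial_\alpha\rangle|>2j$ and $|\tau\times\tau'|\ge\frac14$. All primed quantities are then zero. The vectors $\tau\times\tau'$ span the normal plane uniformly, and $G$ and $\eta$ are small. So \eqref{eq:cross} gives $|\xi|\le CH$.

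Hence $\int(|\xi|+|\xi|^2)\le C'\sqrt\eta\,e$ over these points. The remaining points have $\kappa=0$. By \eqref{eq:time} below and Lemma~\ref{lem:graph}(d), they contribute at most $C\sqrt j\,e$ to $\int|\xi|^2$. Treating the offsets as above, we find $\ell_V(\gamma)-\ell_V(c_\omega)\ge e/2$. If equality holds in (ii), then $e=0$ and $\xi=0$, and we conclude as before. \qed

\subsection{Proof of Lemma~\ref{lem:cross}}

Consider the followers whose rings have main arcs. Their circles have an absolutely continuous distribution in the Grassmannian. Apply Lebesgue's density theorem to each member of a countable base of the space of followers. For almost every $(\omega',\gamma')$ and each of its neighbourhoods $U$, the circles of the elements of $U\cap\supp\Pi$ then have density one at the circle of $\omega'$.

Let $\n=\tau\times\tau'/|\tau\times\tau'|$. Near the circle of $\omega'$, the circles that meet the given arc of $c_\omega$ form a smooth hypersurface. The arc passes above the circles on one side of it and below those on the other. So $(\omega',\gamma')$ is a limit of elements of the support from both sides. By coherence and passage to the limit, the arcs of $\gamma$ and $\gamma'$ contain a pair of points with \eqref{eq:above} for $\n$, and another pair for $-\n$.

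Let one such pair have Fermi coordinates $(s,y)$ and $(s',y')$, with $s=s'=0$ at $x$. In normal coordinates
\[
p=s\tau+y+O\big((1+\bar\kappa)(s^2+|y|^2)\big),
\]
and likewise for $p'$. Since $p-p'$ is parallel to $\n$, we get $|s|+|s'|\le C(|y|+|y'|)$. By Lemma~\ref{lem:graph}(b), $|y-\xi|\le|s|G+H$, and similarly for $y'$. As $G$ and $G'$ are at most a small absolute constant,
\[
|s|+|s'|+|y|+|y'|\le C(|\xi|+|\xi'|+H+H').
\]
Taking the $\n$-component of $p-p'$ bounds $\langle\xi-\xi',\n\rangle$ from one side by the right side of \eqref{eq:cross}. The other pair gives the other side. \qed

\subsection{Proof of Lemma~\ref{lem:field}}

For a function $F$ on great circles, let $R^*F(x)$ be its mean over the circles through $x$. The operator $R^*R$ has kernel $1/(2\sin^2\operatorname{dist}(x,y))$. By the Hardy--Littlewood--Sobolev inequality it maps $L^{3/2}$ to $L^3$. Hence
\begin{equation}\label{eq:xray}
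\|R^*F\|_{L^3}\le C\|F\|_{L^2}.
\end{equation}

At a point $x$ with $u\ge4j$, choose an orthonormal frame whose vectors all have component $1/\sqrt3$ along $\partial_\alpha/u$. Take three small caps of directions around these vectors. Then $\chi\ge\frac12$ on the caps. Call $x$ \emph{good} if $\chi_\Pi$ has at least half the mass of $\chi$ on each cap.

Apply \eqref{eq:xray} to $\chi-\chi_\Pi$. It shows that the points with $u\ge4j$ that are not good have volume at most $C'r^{3/2}$. They contribute at most $C'r^{3/2}$ to each integral in the lemma. By \eqref{eq:ellipse} and $u_{\max}\ge\sqrt j$,
\begin{equation}\label{eq:time}
\text{a main circle spends a fraction at most $C\sqrt j$ of its length in $\{u<4j\}$.}
\end{equation}
So by Lemma~\ref{lem:graph}(d), the region $\{u<4j\}$ contributes at most $C\sqrt j\,Q$ to $\N$. It contains no auxiliary arcs. We put $\Xi=0$ in this region and at the points that are not good.

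Let $x$ be good. Choose three main marked points over $x$, one from each cap, independently according to the disintegration $\mm_x$ of $\mm_{\rm main}$. The three functionals $\langle\xi_i-\xi_l,\tau_i\times\tau_l\rangle$ on triples of normal vectors are independent. Their common kernel is three-dimensional and consists of the normal components of a single vector. So there is a vector, depending linearly on the triple, whose normal components equal $\xi_1,\xi_2,\xi_3$ up to the errors in \eqref{eq:cross}.

For any further direction $\tau$, two of the $\tau_i$ form a uniformly independent triple with $\tau$. Then the two vectors $\tau\times\tau_i$ span the normal plane of $\tau$. So \eqref{eq:cross} shows that the same vector also gives $\xi$ at any other inner marked point over $x$, up to such errors. Let $\Xi(x)$ be the mean of this vector over the triples.

Put $T^2=\int(|\xi'|^2+G'^2)\,d\mm_x$ and $\bar H=\int H'\,d\mm_x$. Then $\int T^2\,dx\le CQ$ and $\int\bar H\,dx\le C\sqrt\eta\,Q$. Averaging gives
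\begin{equation}\label{eq:pt}
|\xi-\Xi^\perp|\le C\big[(1+\bar\kappa)(|\xi|^2+T^2)+(|\xi|+T)G+H+\bar H\big].
\end{equation}
All displacements are $O(\eta)$, so averaging \eqref{eq:cross} also gives
\[
|\xi-\Xi^\perp|\le C'\eta(|\xi|+G+T)+C(H+\bar H).
\]
Since $H,\bar H\le C\eta$, the square of the last bound has integral at most $C'\eta Q$. This proves the first estimate of the lemma.

Moreover $|\Xi|\le CR^*F$, where $F$ is $\chi_\Pi$ times the mean of $\sup|\xi|$ over the turns on a given circle. By Lemma~\ref{lem:graph}(d), $\|F\|_2^2\le CQ$. So \eqref{eq:xray} gives $\|\Xi\|_{L^3}^2\le CQ$. The density bound in (E4) now yields \eqref{eq:aux}, and also $\int(1+\bar\kappa^2)T^2\,d\mm_{\rm aux}\le CjQ$.

Finally, multiply \eqref{eq:pt} by $|\kappa|$ and integrate. The first group of terms is $\Rem$ by these two bounds. The second is $\Rem$ by Cauchy--Schwarz and $\int G^2\,d\mm\le CQ$. The terms with $H$ and $\bar H$ give at most $C'\sqrt\eta\,Q$. \qed

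\section{Deleting components: Proof of Theorem~\ref{thm:main}}\label{sec:main}

Take the links $L_N^0$ of Theorem~\ref{thm:real}, and write $c_i=c_{\omega_i}$. For $t<\eta_1$, let $\A_N(t)$ be the set of pairs $(S,L)$ such that:
\begin{itemize}
\item $S\subset\{1,\dots,n_N\}$ omits at most $r_0N$ indices;
\item $L=(\gamma_i)_{i\in S}$ is a trivial link of finite energy, parametrized so that $\|\gamma_i-c_i\|_\infty<t$;
\item $L$ is homotopic to $(\gamma_i^0)_{i\in S}$ through curves at distance less than $\eta_1$ from the $c_i$, in such a way that different components stay disjoint, and so do the two arcs of each tie.
\end{itemize}
These conditions are open among trivial links of finite energy, in the uniform norm. Define
\[
F_N(S,L)=E(L)-2N\sum_{i\in S}\big(\ell_V(c_i)+\beta\big).
\]

All components of such links are hooked, since hooking numbers are preserved by the homotopy. Limits of components as $N\to\infty$ are hooked as well, and they are mutually coherent. Indeed, suppose that an arc of $c_\omega$ passes above an arc of $c_{\omega'}$. The difference map of these arcs has intersection number $\pm1$ with the ray $(0,\infty)\n$. For large $N$ the same holds for the components of $L_N^0$ with nearby labels. The homotopy preserves this number, because $\eta_1\ll\sigma$. So \eqref{eq:above} holds, and it passes to the limit.

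\begin{lemma}[The constraints are not active]\label{lem:key}
For small $\eta$ there are $\beta,r_0>0$ such that the following holds for large $N$. If $(S,L)\in\A_N(\eta)$ and
\[
F_N(S,L)\le\inf_{\A_N(\eta)}F_N+\beta N,
\]
then there is a M\"obius map $g$ such that $(S,gL)\in\A_N(\eta/2)$ after reparametrization.
\end{lemma}

\begin{proof}
The left sides of \eqref{eq:gauge}, formed for the empirical measure of $gL$, are $O(\eta)$ at $g=\mathrm{id}$. Their derivative in $g$ is within $O(\eta)$ of the Gram matrix of the $X_i^\perp$. This matrix is uniformly invertible for small $r_0$ and large $N$. So there is a M\"obius map $g$, within $C'\eta$ of the identity, that centers the empirical measure. Then $(S,gL)\in\A_N(C'\eta)$. We take $\eta$ so small that Theorem~\ref{thm:rig} applies to $C'\eta$-followers and $\sqrt\eta\ll\eta_1$.

Call a follower \emph{tight} if a change of parameter by less than $\sqrt\eta$ brings it to distance less than $\eta/2$ from its ring. This is an open condition, and it holds for $C'\eta$-followers that reparametrize their ring. Theorem~\ref{thm:rig}(ii), compactness, and lower semicontinuity of length therefore give $\beta>0$ with the following property. Every $C'\eta$-follower as in Theorem~\ref{thm:rig}(ii) with $\ell_V(\gamma)\le\ell_V(c_\omega)+2\beta$ is tight. Choose $r_0$ for this $\beta$ by Theorem~\ref{thm:rig}(i).

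It suffices to show that all components of $gL$ are tight, since such changes of parameter are admissible homotopies. Suppose this fails along a sequence $N\to\infty$. Comparison with $L_N^0$ gives
\[
\limsup N^{-2}F_N(S,L)\le\|\mu\|^2-2\int\big(\ell_V(c_\omega)+\beta\big)\,d\PP .
\]
The kernel is at least $\frac14$, so the total length of $gL$ is $O(N)$. Hence the measures $\frac1N\sum_{i\in S}\delta_{(\omega_i,g\gamma_i)}$ subconverge to a centered measure $\Pi$. Dropping the self-energies and using lower semicontinuity, we get
\[
\liminf N^{-2}F_N(S,L)\ge\|\mu_\Pi\|^2-2\int\big(\ell_V(c_\omega)+\beta\big)\,d\Pi .
\]
Since $\int\ell_V(c_\omega)\,d\PP=\|\mu\|^2$, the difference of the two right sides is $2\D(\Pi)$. So $\D(\Pi)\le0$. By Theorem~\ref{thm:rig}(i), $r=0$ and almost every follower reparametrizes its ring. In particular $\mu_\Pi=\mu$, and $S$ omits only $o(N)$ indices.

Let $g\gamma_i$ be a component that is not tight. Deleting $\gamma_i$ from $L$ leaves an element of $\A_N(\eta)$, so it lowers $F_N$ by at most $\beta N$. By M\"obius invariance this means
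\[
\frac1N\sum_{l\ne i}\int_{g\gamma_i}\int_{g\gamma_l}\frac{|dx|\,|dy|}{|x-y|^2}\le\ell_V(c_i)+\tfrac32\beta .
\]
So these components have bounded length and subconverge to a follower $(\omega,\gamma)$. It is hooked and not tight. It is coherent with $\supp\Pi$, and hence with the rings themselves. By lower semicontinuity, $\ell_V(\gamma)\le\ell_V(c_\omega)+\frac32\beta$. This contradicts the choice of $\beta$.
\end{proof}

We also need the following observation. Suppose that links in $\A_N(\eta/2)$ converge uniformly, in some parametrization, to a trivial link $L$ of finite energy. Then $L\in\A_N(\eta)$. To see this, transfer the parametrization of a late member of the sequence to $L$ and use the geodesic homotopy. It keeps different components apart, since $L$ is embedded. It also keeps the two arcs of each tie apart, since they are separated along the curve by arcs of definite diameter.

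\emph{Existence.} Fix a large $N$. By Lemma~\ref{lem:key} there is a minimizing sequence for $F_N$ on $\A_N(\eta)$ that lies in $\A_N(\eta/2)$, and we may assume that $S$ is constant. By Lemma~\ref{lem:limit} it subconverges to a trivial link $L_n$ with $n=|S|$ components, and the energy is lower semicontinuous. By the observation, $(S,L_n)\in\A_N(\eta)$, so it is a minimizer. The class is open, which proves the first assertion of (i).

Project stereographically from a point off the link. A link of finite energy is bi-Lipschitz. So a perturbation that is small in $H^{1,\infty}$ extends to a map of $\R^3$ that differs from the identity by a contraction. Such a perturbation is again a trivial link. This proves the rest of (i).

We have $n\simeq N$. The upper bound in (ii) follows by comparison with $L_N^0$. The lower bound holds because the kernel is at least $\frac14$ and every component has length at least a fixed constant.

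\emph{The barrier.} Let $L_t$ be a path that starts at $L_n$ and satisfies $E(L_t)\le E(L_n)+\beta N$. Consider the set of times at which some M\"obius image of $L_t$ lies in $\A_N(\eta)$. This set is open.

It is also closed. Let $t_\nu\to t$ be such times. By Lemma~\ref{lem:key}, $g_\nu L_{t_\nu}\in\A_N(\eta/2)$ for suitable $g_\nu$. A divergent sequence of M\"obius maps would collapse all but at most one component. So the $g_\nu$ subconverge, and the observation applies.

Finally, no link in $\A_N(\eta)$ is split by a round sphere. Both complementary balls would contain a component, and so would have radius at least a fixed constant. A fixed positive measure of main circles enters both balls to a depth greater than $\eta$. For small $r_0$ and large $N$, one of these circles belongs to a ring with index in $S$, so that component meets the sphere. This proves (iii).

Lemma~\ref{lem:key} and its proof are unchanged if $\A_N$ is restricted to smooth links. A smooth link within $\beta N/2$ of the infimum then satisfies (ii), and (iii) for smooth links. \qed

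\appendix
\section{Appendix}

\subsection{Curves close to a smooth arc}

Let $c$ be a free arc of a ring, and let $\gamma$ be the corresponding arc of an $\eta$-follower. Use Fermi coordinates $(s,y)$ with a parallel normal frame. Let $\xi(s)$ be the value of $y$ when $\gamma$ first reaches the coordinate $s$. Let $\mathsf e$ be the image under $s$ of the measure $\sqrt{ds^2+|dy|^2}-ds$ on $\gamma$, and let $e$ be its mass.

\begin{lemma}[Almost graphs]\label{lem:graph}
Fix a small absolute constant $\vartheta>0$.
\begin{enumerate}
\item[(a)] The length satisfies
\[
\ell(\gamma)-\ell(c)\ge e-\int\langle\kappa,\xi\rangle-\tfrac12\int|\xi|^2-C'\eta\Big(e+\int|\xi|^2\Big).
\]
For fixed smooth $h$, the difference $\int_\gamma h-\int_ch$ equals $\int\langle\nabla h-h\kappa,\xi\rangle$ up to $C'(e+\int|\xi|^2)$.
\item[(b)] There are functions $0\le G\le2\vartheta$ and $0\le H\le C\eta$, with $\int G^2\le Ce$ and $\int H\le C\sqrt\eta\,e$, such that every point $(s',y')$ of $\gamma$ with $|s'-s|\le\sqrt\eta$ satisfies
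\[
|y'-\xi(s)|\le|s'-s|\,G(s)+H(s).
\]
\item[(c)] The mollification $\xi_*$ of $\xi$ at scale $\sqrt\eta$ satisfies $\frac12\int|\dot\xi_*|^2\le(1+C\eta)e$ and $\int|\xi-\xi_*|^2\le C\eta e$.
\item[(d)] On an interval $I$ we have $\sup_I|\xi|^2\le\frac2{|I|}\int_I|\xi|^2+C(|I|+\eta)\,\mathsf e(I')$, where $I'$ is $I$ enlarged by $C\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The metric is $a^2ds^2+(1+O(\eta^2))|dy|^2$, with $a=1-\langle\kappa,y\rangle-\frac12|y|^2+O(C'|y|^3)$. So $\ell(\gamma)=\int_\gamma a\,ds+(1+O(C'\eta))e$. The parts of $\gamma$ that are not first passages have $\int|ds|\le e$. Hence replacing $y$ by $\xi(s)$ in the line integral costs at most $C'\eta e$. This gives (a), and the statement about $h$ follows in the same way.

Let $\lambda$ be the image of $|dy|$ under $s$, and let $\Phi(t)=\sqrt{1+t^2}-1$. Minkowski's inequality gives $\sqrt{|A|^2+\lambda(A)^2}\le|A|+\mathsf e(A)$ for all Borel sets $A$ of parameters. That is, $\Phi(\lambda)\le\mathsf e$ as measures. Truncate the density of $\lambda$ at $\vartheta$. This gives $\lambda\le g\,ds+C\mathsf e$, where $0\le g\le\vartheta$ and $g^2\,ds\le3\mathsf e$.

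The coordinate $s$ differs from the monotone parameter by $O(\eta)$. So the arc of $\gamma$ between the two points in (b) moves backwards by at most $b=\mathsf e([s-2\sqrt\eta,s+2\sqrt\eta])$. It therefore stays within $|s'-s|+b$ of $s$, and
\[
|y'-\xi(s)|\le2(|s'-s|+b)\,Mg(s)+Cb ,
\]
where $M$ is the maximal function. Take $G=2Mg$ and $H=\min(Cb,C\eta)$. The same splitting, together with $|\xi|\le C\eta$, gives (d).

The completed graph of $\xi$ is no longer than $\gamma$ in the flat metric, so $\int\Phi(|d\xi|)\le e$. Extend $\xi$ by reflection at the ends. Since $|\dot\xi_*|\le C\sqrt\eta$, Jensen's inequality gives the first bound in (c). The second follows by splitting $|d\xi|$ as above.
\end{proof}

\subsection{Stability of the uniform distribution of great circles}

We consider fields $\zeta(x,\tau)\perp\tau$ on the unit tangent bundle, with $L^2$ norms and products. A vector field $\Xi$ on $\Sp$ defines the field $\Xi^\perp(x,\tau)$. The compactness in the next proof is a simple case of velocity averaging \cite{GLPS}.

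\begin{lemma}[Second variation]\label{lem:iso}
There are $c_0>0$, $\theta_*\in(0,\frac1{10}]$, and smooth functions $h_1,\dots,h_{13}$ that vanish on $\{\theta\le\theta_*\}$ and are orthonormal for $\int hK^{-1}h'$, such that for all $\zeta$ and $\Xi$
\[
(1-c_0)\Big(\|\dot\zeta\|_2^2+\sum_i\langle\zeta,\nabla h_i\rangle^2\Big)+C\Big(\|\zeta-\Xi^\perp\|_2^2+\sum_i\langle\zeta,X_i\rangle^2\Big)\ge(1+c_0)\|\zeta\|_2^2 .
\]
\end{lemma}

\begin{proof}
First let the $h_i$ be the normalized spherical harmonics of degrees one and two. Put
\[
\mathcal Q(\Xi)=\|(\Xi^\perp)\dot{}\,\|_2^2-\|\Xi^\perp\|_2^2+\sum_i\langle\Xi^\perp,\nabla h_i\rangle^2 .
\]
Let $S$ be the symmetric part of $\nabla\Xi$. The means over $\tau$ of $|\Xi^\perp|^2$, $|\nabla_\tau\Xi|^2$, and $\langle\tau,\nabla_\tau\Xi\rangle^2$ are
\[
\tfrac23|\Xi|^2,\qquad\tfrac13|\nabla\Xi|^2,\qquad\tfrac1{15}\big(2|S|^2+(\operatorname{div}\Xi)^2\big).
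\]
Integration by parts, with $\mathrm{Ric}=2$, gives
\[
\mathcal Q(\Xi)=\frac2{15}\int\big(2|\operatorname{curl}\Xi|^2+(\operatorname{div}\Xi)^2-8|\Xi|^2\big)+\frac49\sum_i\Big(\int h_i\operatorname{div}\Xi\Big)^2 .
\]
On divergence-free fields, curl has the eigenvalues $\pm2,\pm3,\dots$, and $\pm2$ belong to the Killing fields. Now let $\Xi=\nabla Y$, where $Y$ is a harmonic of degree $l\ge1$ and norm one, and put $\lambda=l(l+2)$. Then
\[
\mathcal Q(\nabla Y)=\frac2{15}\lambda(\lambda-8)+\frac{4\lambda^2}{9(l+1)}\,\mathbf 1_{l\le2}.
\]
This is zero for $l=1$ and positive for $l\ge2$. So $\mathcal Q\ge0$, and its kernel consists of the conformal Killing fields. By decomposing under $SO(4)$, this extends to all $\Xi\in L^2$ for which $\mathcal Q$ is finite.

If the inequality failed for all $c_0$ and $C$, there would be sequences with $\|\zeta_\nu\|_2=1$, $\dot\zeta_\nu$ bounded, $\zeta_\nu-\Xi_\nu^\perp\to0$, and $\langle\zeta_\nu,X_i\rangle\to0$. Let $A_t$ denote averaging along great circles over $[-t,t]$. Then $\Xi_\nu$ is within $Ct+o(1)$ of $\frac32$ times the $\tau$-mean of $A_t\Xi_\nu^\perp$. The operator that produces this mean has a weakly singular kernel, so it is compact. Hence $\Xi_\nu$ subconverges in $L^2$ to some $\Xi\ne0$. This limit is orthogonal to all $X_i$ and has $\mathcal Q(\Xi)\le0$, which is impossible.

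The circle $\{\theta=0\}$ has codimension two. So the harmonics can be approximated in $H^1$ by smooth functions that vanish near it, and these can be orthonormalized. The inequality survives with a smaller $c_0$.
\end{proof}

\subsection{Limits of trivial links}

We use two facts from \cite{FHW}. A curve of finite energy is bi-Lipschitz in arc length, with a constant that depends only on its energy. And such a curve is tame.

\begin{lemma}[Closedness]\label{lem:limit}
Let $L^\nu$ be trivial links in $\Sp$ with $n$ components, bounded energy, and components of diameter bounded below. Then a subsequence, parametrized with constant speed, converges uniformly to a trivial link $L$ with $E(L)\le\liminf E(L^\nu)$.
\end{lemma}

\begin{proof}
The bi-Lipschitz bound gives bounded lengths and a subsequence that converges to embedded curves. In the limiting arc length parameter, Fatou's lemma bounds $\iint(|\gamma(s)-\gamma(t)|^{-2}-|s-t|^{-2})$ for each component. This forces $|\gamma'|=1$ almost everywhere, and lower semicontinuity follows. The cross energies of the limit are finite, so its components are disjoint. Each of them is tame, so $L$ is tame by Bing's theorem that locally tame sets are tame \cite{Bi}.

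Choose disjoint tubular neighbourhoods $U_i$ of the components. For large $\nu$, the curve $\gamma_i^\nu$ lies in $U_i$ and has winding number one. So $\partial U_i$ is incompressible in $U_i\setminus\gamma_i^\nu$. If $L$ were non-trivial, it would have a non-split sublink other than the unknot. The exterior of that sublink has incompressible boundary. Then $\mathbb Z^2$ would inject into the group of the corresponding sublink of $L^\nu$. But that group is free.
\end{proof}

\end{document}
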